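\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathbf{H}}

\begin{document}

\title[A forced relativistic Kepler problem]{Periodic solutions to a forced relativistic Kepler problem without smallness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{34C25, 58E05, 70H12, 70H40}
\keywords{Relativistic Kepler problem, periodic solutions, winding number, collisions, Morse theory}

\begin{abstract}
We study the planar relativistic Kepler problem with a $T$-periodic external potential of class $\mathcal C^2$ and of arbitrary size. Let $T^*=2\pi\alpha/(mc^3)$ and $MT^*<T<(M+1)T^*$, with $M\geq1$. For every sufficiently large $|k|$, we find at least $M+3$ distinct $T$-periodic solutions with winding number $k$, and at least $4M+2$ if they are counted with multiplicity. Their actions take at least $M+1$ values, and this number is optimal.
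\end{abstract}

\maketitle

\section{Introduction}

A relativistic particle of mass $m$, attracted by a fixed centre and subject to an external potential $U$, obeys the equation
\begin{equation}\label{eq-main}
\frac{\mathrm d}{\mathrm dt}\left(\frac{m\dot x}{\sqrt{1-|\dot x|^2/c^2}}\right)=-\alpha\,\frac{x}{|x|^3}+\nabla_xU(t,x),\qquad x\in\R^2\setminus\{0\},
\end{equation}
where $\alpha>0$ and $c$ is the speed of light. We take $U$ to be $T$-periodic in time and ask how many $T$-periodic solutions have a given winding number $k$.

For $U=0$ the answer follows from the work of Boscaggin, Dambrosio and Feltrin \cite{BDF}. Suppose that, for an integer $M\geq1$,
\begin{equation}\label{hp-T}
MT^*<T<(M+1)T^*,\qquad T^*=\frac{2\pi\alpha}{mc^3}.
\end{equation}
For large $|k|$, the solutions then form a circle of circular orbits and $M$ two-dimensional tori, the $n$-th of which consists of orbits with $n$ radial oscillations. The main theorem of \cite{BDF} continues three solutions from each torus with $n$ and $k$ coprime. It applies to potentials $\varepsilon U$, with $\varepsilon$ below a threshold that depends on $k$. The circular orbits are continued in \cite{Ga,BFP1}, and the spatial problem is treated in \cite{BFP2}, always for small $\varepsilon$.

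Without smallness, the best result we know is due to Boscaggin, Dambrosio and Papini \cite{BDP1}: there are two solutions for every $k\neq0$, whatever the period. Other global results concern the Lorentz force equation in space \cite{BDP2} and the fixed-energy problem \cite{BFP3}. Thus the growth of the number of solutions with $M$ has been detected only by perturbation. We show that it occurs for every potential. The following statement is a consequence of our main result, Theorem~\ref{th-main}.

\begin{theorem}\label{th-intro}
Let $U\in\mathcal C^2(\R\times\R^2)$ be $T$-periodic in $t$, and assume \eqref{hp-T}. If $|k|$ is large enough, the $T$-periodic solutions of \eqref{eq-main} with winding number $k$ have the following properties:
\begin{itemize}
\item[$(i)$] there are at least $M+3$ of them;
\item[$(ii)$] there are at least $4M+2$ of them counted with multiplicity, hence at least $4M+2$ distinct ones if they are all non-degenerate;
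\item[$(iii)$] the Lagrangian action takes at least $M+1$ values on them.
\end{itemize}
\end{theorem}

Here multiplicity is meant in the sense of Morse theory (see Section~\ref{sec-morse}), and non-degenerate means that $1$ is not a Floquet multiplier. The number in $(ii)$ is the sum of the Betti numbers of the unperturbed solution set. The bound in $(iii)$ is attained by $U=0$.

For $M=1$ we get four solutions, where \cite[Theorem~1.1]{BDF} gives three under a smallness assumption. For $M\geq2$, on the other hand, we do not reach the perturbative count $3M+2$ of distinct, possibly degenerate, solutions (see Remark~\ref{rem-open}). We also require more regularity of $U$ than \cite{BDF,BDP1}, and our threshold on $|k|$ is not explicit.

The proof uses $1/k$ as the small parameter. Once a multiple of $k$ is subtracted from the action, loops of bounded action converge, as $k\to\infty$, to loops with collisions. We filter the sublevels by the number $n$ of these collisions, and we find four min-max classes for each $n\leq M$. The difficulty is that a class with $n$ collisions might bound a chain with more of them, since the limit problem can be arbitrarily degenerate. We prove that this does not happen in short intervals of action (Proposition~\ref{prop-key}). Two facts are responsible: opening a collision lowers the action by a definite amount, and adding turns around the collisions makes a suitable cochain complex into a Noetherian module.

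The filtration is inspired by the barycentre method of Bahri and Coron \cite{BC}, and the module structure goes back to Milnor \cite{Mi}. Collision chains serve as limit objects, under non-degeneracy assumptions, in the work of Bolotin and MacKay \cite{BM}. For the non-relativistic forced problem, the global multiplicity theorem of \cite{BOV} yields generalized solutions, which may collide. Here collisions occur only in the limit, and all the solutions found are classical.

The paper is arranged as follows. Section~\ref{sec-2} sets up the action on a space of loops with collisions. Section~\ref{sec-3} studies the filtration. Section~\ref{sec-4} recalls the critical point theory we need and contains the main result.

\section{The limit problem}\label{sec-2}

After rescaling we have $m=c=\alpha=1$, so that $T^*=2\pi$, and after a reflection $k>0$. We assume $T>2\pi M$ throughout. We put $\T=\R/T\Z$ and $\omega=2\pi/T$, and identify $\R^2$ with $\mathbb C$.

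A $T$-periodic loop that winds around the origin with speed less than $1$ stays in $\{|x|<T/2\}$. We may therefore assume that $U=0$ for $|x|\geq T$, and also that $U(t,0)=0$. Then $|U|+|\partial_tU|\leq C|x|$. The action of a solution with winding number $k$ is normalized as
\begin{equation}\label{eq-action}
\int_0^T\Bigl(-\sqrt{1-|\dot x|^2}+\frac1{|x|}+U(t,x)\Bigr)\dd t-2\pi k.
\end{equation}
Constants never depend on $k$.

\subsection{The variational formulation}\label{sec-var}

For $x\neq0$ and $v\in\mathbb C$, write
\[
r=|x|,\qquad z=v-ix/r,\qquad \sigma=(|v|^2-1)/2 .
\]
Given $K\geq1$, to be fixed in Lemma~\ref{lem-stat}, we define
\[
L(t,x,v)=\frac{|z|^2}{2r}+G(r,\sigma)+U(t,x),\qquad
G(r,\sigma)=\max_{|h|\leq K,\ 1+hr>0}\Bigl(h\sigma-\frac{r}{2(1+hr)}\Bigr).
\]
In terms of $\gamma=h+1/r$, this reads
\[
L=\max_\gamma\Bigl(\gamma\sigma-\frac1{2\gamma}\Bigr)+\frac1r-\frac{\langle ix,v\rangle}{r^2}+U .
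\]
The maximum is attained at the point of $[1/r-K,1/r+K]$ nearest to the Lorentz factor $(1-|v|^2)^{-1/2}$, which we take to be $+\infty$ if $|v|\geq1$. From now on $\gamma$ and $h$ denote the maximizers. They are locally Lipschitz in $(x,v)$ and independent of $v$ for $|v|\geq1$. Where $|h|<K$, the function $L$ is the Lagrangian of \eqref{eq-main} minus the angular velocity.

We have $\gamma\geq1$, so $L-|v|^2/2$ is convex in $v$, and $1+hr=\gamma r\geq1/(K+1)$. Moreover, $\partial_\sigma G=h$ and $\partial_rG=-1/(2\gamma^2r^2)$. The quantity $w=\sigma+1/(2\gamma^2)$ is the $\gamma$-derivative of the maximized expression, so $w=0$ if $|h|<K$, and $hw\geq0$ always. Hence
\begin{equation}\label{eq-G}
-\frac r2\leq G\leq K|\sigma|,\qquad
-Cr\leq\partial_r(rG)=hw-\frac1\gamma\leq C(|\sigma|+r),\qquad
|\sigma|\leq|z|+|z|^2 .
\end{equation}

Let $X$ be the set of loops in $H^1(\T,\mathbb C)$ that either vanish somewhere or have non-zero winding number. Let $\Lambda_k\subset X$ consist of the loops without zeros and with winding number $k$. Unless otherwise stated, \emph{these spaces carry the topology of uniform convergence}. We set
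\[
A(x)=\int_{\{x\neq0\}}L(t,x,\dot x)\dd t,\qquad E(x)=\int_{\{x\neq0\}}\frac{|z|^2}{2r}\dd t,
\]
and $X^b=\{A\leq b\}$, $\Lambda_k^b=\Lambda_k\cap X^b$. The choice $h=1$ gives $A\geq E+\frac12\|\dot x\|_2^2-C$, while $\|x\|_\infty\leq\|\dot x\|_1$ on $X$. Since $L+Cr\geq0$, Tonelli's theorem on the sets $\{r>\varepsilon\}$ shows that $A$ is lower semicontinuous. Therefore $A$ is bounded below and $X^b$ is compact.

As $|\dot r|\leq|z|$, on $X^b$ we have
\begin{equation}\label{eq-sqrt}
2\int_0^T\bigl((\sqrt r)'\bigr)^2\dd t\leq E\leq C,\qquad r(t)\leq2r(t')+C|t-t'|.
\end{equation}
On an interval $J$ without zeros, we call $N(J)=\int_J\dd t/r$ the \emph{depth} of $x$, and the increment $\Theta(J)$ of $\arg x$ its \emph{angle}. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-angle}
|\Theta(J)-N(J)|\leq\sqrt{2E\,N(J)} .
\end{equation}
So, on intervals of a fixed length, large angle, large depth and small $\min r$ are equivalent conditions. In particular $\Lambda_k^b$ is compact, and $\min r\to0$ uniformly on $\Lambda^b_k$ as $k\to\infty$.

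We shall also use \emph{polygonal approximation}. Consider a set of paths that is bounded in $H^1$ and bounded away from the origin. Deform each path linearly into its polygonal interpolation with many equal steps. This homotopy is continuous for the uniform topology. It raises the action by an arbitrarily small amount, as one sees by freezing $(t,x)$ on each step and using convexity in $v$.

\subsection{Stationary loops}

An increasing diffeomorphism $\varphi$ of $\T$ acts on $X$ by $(\varphi_*x)(\varphi(t))=\dot\varphi(t)x(t)$. The new velocity is $\dot x+\beta x$, with $\beta=\ddot\varphi/\dot\varphi$, and therefore
\begin{multline}\label{eq-diff}
A(\varphi_*x)=E(x)+\int_{\{x\neq0\}}\Bigl[\beta\dot r+\tfrac12\beta^2r\\
+\dot\varphi\,G\bigl(\dot\varphi r,\sigma+\beta r\dot r+\tfrac12\beta^2r^2\bigr)+\dot\varphi\,U(\varphi,\dot\varphi x)\Bigr]\dd t .
\end{multline}
A loop of finite action is \emph{stationary} if it solves the Euler--Lagrange equation of $L$ weakly on $\{x\neq0\}$ and, for every smooth $\xi$, the function $s\mapsto A((\mathrm{id}+s\xi)_*x)$ has zero derivative at $s=0$.

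\begin{lemma}\label{lem-stat}
If $K$ is large, every stationary loop satisfies $|h|<K$ on $\{x\neq0\}$, and hence solves \eqref{eq-main} there. Moreover, there is $\ell_0>0$ such that distinct zeros of a stationary loop $x\not\equiv0$ are more than $\ell_0$ apart.
\end{lemma}

\begin{proof}
Put $P=(1+hr)\dot r$ and $Q=hw-1/\gamma+U+\langle x,\nabla U\rangle$. Extend $P$, $Q$ and $hw$ by zero to $\{x=0\}$. By \eqref{eq-diff}, $\int(\ddot\xi P+\dot\xi Q+\xi\,\partial_tU)=0$ for all $\xi$. So $P$ is absolutely continuous, and there is a function $H$ on $\T$ with
\begin{equation}\label{eq-PH}
\dot P=H+Q,\qquad\dot H=-\partial_tU .
\end{equation}
On $\{x\neq0\}$ we have $P=\langle x,L_v\rangle$ and $Q=L+\langle x,L_x\rangle$. There the Euler--Lagrange equation gives $H=\langle\dot x,L_v\rangle-L$, that is, $H+U=h+\gamma w$. Since $hw\geq0$, it follows that $|h|\leq|H+U|$.

We bound $H$ independently of $K$. Its oscillation is bounded, and $\dot P=H+hw+O(1)$. Integration gives $\int H\leq C$. If $H+U\geq0$ somewhere, we are done. Otherwise $hw\neq0$ only where $h=-K$, and at such points $hw\leq K/2\leq-(H+U)/2$. Then $\dot P\leq H/2+C$, so $\int H\geq-C$. This proves the first claim, and we now fix $K$.

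At this point $w=0$ and $1/\gamma\leq Cr$, so that
\[
|\dot r|\leq C|P|,\qquad|\dot P-H|\leq Cr,\qquad|\dot H|\leq Cr .
\]
If $r(t_0)=0$ then $P(t_0)=0$, because $r\geq0$ and $\dot r$ has the sign of $P$. Gronwall's lemma yields $r+|P|+|H|\leq C|H(t_0)|$, so $H(t_0)\neq0$. It follows that $|\dot P-H(t_0)|\leq C|H(t_0)||t-t_0|$. Hence $P$, and with it $r$, does not vanish for $0<|t-t_0|\leq\ell_0$.
\end{proof}

\subsection{A deformation lemma}

The next result pushes down the loops whose collisions are badly spaced. The local deformations are patched together as in non-smooth critical point theory \cite{CDM}. For $\ell>0$, let
\[
\Delta_\ell(x)=\min\bigl\{|x(t)|+|x(t')|\colon\ \ell\leq\operatorname{dist}(t,t')\leq20\ell\bigr\}.
\]

\begin{lemma}\label{lem-def}
Let $b<0$ and $20\ell\leq\min\{\ell_0,T/4\}$. There exist $\rho\in(0,\ell]$, $\eta>0$ and a homotopy $\Phi_s\colon X^b\to X^b$, $s\in[0,1]$, with $\Phi_0=\mathrm{id}$, such that:
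\begin{itemize}
\item[$(i)$] $A(\Phi_sx)\leq A(x)$, and $A(\Phi_1x)\leq A(x)-\eta$ whenever $\Delta_\ell(\Phi_1x)\leq2\rho$;
\item[$(ii)$] $|x|/2\leq|\Phi_sx|\circ\varphi\leq2|x|$ for a diffeomorphism $\varphi$, depending on $(s,x)$, with $1/2\leq\dot\varphi\leq2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x_0$ belong to the compact set $\mathcal C=X^b\cap\{\Delta_\ell=0\}$. Since $A(0)=0>b$, Lemma~\ref{lem-stat} shows that $x_0$ is not stationary. So $\frac{\mathrm d}{\mathrm ds}A(\Gamma_sx_0)|_{s=0}=-4\delta<0$ for a variation of one of two kinds: either $\Gamma_sx=x+s\psi$, with $\psi$ smooth and supported in $\{x_0\neq0\}$, or $\Gamma_sx=(\mathrm{id}+s\xi)_*x$.

Let $\chi$ be a smooth cut-off supported in $\{x_0\neq0\}$ and equal to $1$ on $\{|x_0|\geq\varepsilon\}$. Put $e(x)=\int\chi|\dot x-\dot x_0|^2$. Below, $o(1)$ refers to $s\to0$ and $x\to x_0$ in $X^b$; the latter implies $\dot x\rightharpoonup\dot x_0$ in $L^2$.

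On $\{|x_0|<\varepsilon\}$, the integrand of $\frac{\mathrm d}{\mathrm ds}A(\Gamma_sx)$ vanishes in the first case, if $\varepsilon$ is small. In the second case it is bounded by $C(|z|+|z|^2+r)$, by \eqref{eq-G} and \eqref{eq-diff}. As $\int_{\{r<2\varepsilon\}}|z|^2\leq4\varepsilon E$, this set contributes $O(\sqrt\varepsilon)$. On $\{|x_0|\geq\varepsilon\}$, the integrand has local Lipschitz constant $C_\varepsilon(1+|v|^2)$ in $(s,x)$ and $C_\varepsilon(1+|v|)$ in $v$. Fixing $\varepsilon$ small, we obtain
\[
\frac{\mathrm d}{\mathrm ds}A(\Gamma_sx)\leq-3\delta+C_\varepsilon\sqrt{e(x)}+o(1).
\]
On the other hand, uniform convexity and weak convergence give
\begin{equation}\label{eq-excess}
A'(x)[\chi(x_0-x)]=\int\chi\,\langle L_v(t,x,\dot x),\dot x_0-\dot x\rangle+o(1)\leq-e(x)+o(1).
\end{equation}
Choose $B$ such that $C_\varepsilon\sqrt e-Be\leq\delta$ for all $e\geq0$. Then the continuous map
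\[
\Gamma'_sx=\Gamma_s\bigl(x+sB\chi(x_0-x)\bigr)
\]
satisfies $A(\Gamma'_sx)\leq A(x)-\delta s$, for small $s\geq0$ and for $x$ in a ball of $X^b$ around $x_0$.

Cover $\mathcal C$ by finitely many balls $B(x_i,\rho_i)$ such that the corresponding $\Gamma'^{\,i}$ works on $B(x_i,3\rho_i)$. Take continuous cut-offs $\chi_i$ supported in $B(x_i,3\rho_i)$ and equal to $1$ on $B(x_i,2\rho_i)$. Let $\Phi_s$ be the composition of the maps $x\mapsto\Gamma'^{\,i}_{ss_0\chi_i(x)}x$. For small $s_0$, property $(ii)$ holds and the displacements add up to less than $\min\rho_i$. So, if $\Phi_1x\in B(x_i,\rho_i)$, the $i$-th map has lowered the action by at least $\delta_is_0$. By compactness, the balls $B(x_i,\rho_i)$ cover $X^b\cap\{\Delta_\ell\leq2\rho\}$ when $\rho$ is small.
\end{proof}

\subsection{Loops near the origin}

Small loops rotate fast, and $U$ averages out along them. Indeed, $U=\langle\nabla U(t,0),x\rangle+O(r^2)$ and $ix=(rx)'-\dot rx-rz$. An integration by parts gives
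\begin{equation}\label{eq-average}
\Bigl|\int_0^TU(t,x)\dd t\Bigr|\leq C\bigl(\|r\|_\infty^2+\|r\|_\infty^{3/2}E^{1/2}\bigr).
\end{equation}
Let $V_n\cong\R^{2n}$ be the space of real trigonometric polynomials on $\T$ with degree at most $n$ and zero mean. We give it the $L^2$-norm and denote its unit sphere by $\Sigma_n$.

\begin{lemma}\label{lem-test}
For small $R>0$ and large $k$, there is a map $(\theta_0,p)\mapsto x$ from $\mathbb S^1\times\{p\in V_M\colon\|p\|\leq R\}$ to $\Lambda_k$, continuous in $H^1$, such that
\[
\arg x(0)=\theta_0,\qquad|x|-p\text{ is constant},\qquad\|x\|_\infty\leq CR,\qquad A(x)\leq-\|p\|/C .
\]
\end{lemma}

\begin{proof}
Let $x=re^{i\theta}$, with $r=p-\min p+\varepsilon$, $\theta(0)=\theta_0$ and $r\dot\theta=\sqrt{1-\dot r^2-r^2}$. The total angle is strictly decreasing in $\varepsilon\in(0,R]$ and tends to infinity as $\varepsilon\to0$. So it equals $2\pi k$ for exactly one $\varepsilon$, which depends continuously on $p$.

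Along $x$ we have $h=0$ and $G=-r/2$. Also $0\leq1-r\dot\theta\leq\dot r^2+r^2\leq C\|r\|_\infty r$. By the Fej\'er--Riesz theorem, $r=|q|^2$ with $q=\sum_{j=0}^Mq_je^{i(j-M/2)\omega t}$. Hence $\int\dot r^2/r\leq4\int|\dot q|^2\leq(M\omega)^2\int r$. Using \eqref{eq-average}, we get
\[
A(x)\leq-\tfrac12\bigl(1-(M\omega)^2\bigr)\int_0^Tr\dd t+C\|r\|_\infty^2 .
\]
The claim follows, since $M\omega<1$ and $r$ ranges in a finite-dimensional space.
\end{proof}

For $x\in\Lambda_k$, let $f(x)$ be the orthogonal projection of $1/|x|$ onto $V_M$.

\begin{lemma}\label{lem-link}
Assume also that $T<2\pi(M+1)$. There is $\rho_0>0$ with the following property. For every small $\beta>0$ and all large $k$, each $x\in\Lambda_k^\beta$ with $f(x)=0$ and $\|x\|_\infty\leq\rho_0$ satisfies $A(x)>-\beta$ and $\|x\|_\infty<\rho_0$.
\end{lemma}

\begin{proof}
Let $x$ be a limit of such loops $x_k$, with $k\to\infty$. By lower semicontinuity, it suffices to prove that $A(x)\geq\|x\|_\infty/C$.

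Along a subsequence, the normalized measures $\mathrm dt/|x_k|$ converge to a probability measure $\mu$. It is supported in $\{x=0\}$ and annihilates $V_M$. Consider the classical polynomial
\[
Q(s)=\frac{1+\cos((M+1)s)}{\cos(\pi/(M+1))-\cos s}.
\]
It has degree $M$ and is non-negative for $\pi/(M+1)\leq|s|\leq\pi$. It vanishes at $M+1$ equally spaced points, so its mean is zero. Suppose that an arc longer than $T/(M+1)$ carried no mass. Then $Q(\omega(t-t_0))$ would vanish on the support of $\mu$ for all $t_0$ near the centre of the arc, which is impossible.

So the components of $\{x\neq0\}$ have length at most $T/(M+1)<2\pi$. By \eqref{eq-sqrt} and Wirtinger's inequality, $\frac12\int r\leq\vartheta E$ with $\vartheta=(T/(2\pi(M+1)))^2<1$, and $\|r\|_\infty\leq CE$. Now \eqref{eq-G} and \eqref{eq-average} give $A\geq(1-\vartheta-C\rho_0)E$, and we take $\rho_0$ small.
\end{proof}

We fix $R$ small, in such a way that $CR<\rho_0$ whenever Lemma~\ref{lem-link} applies. We then fix $b_*<0$ such that the loops of Lemma~\ref{lem-test} with $\|p\|=R$ have action at most $2b_*$.

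\section{Loops with large winding number}\label{sec-3}

In this section $C$ depends only on $U$ and $T$, while $C'$ may also depend on $\ell$ and $\rho$. We fix $\ell$ small in terms of the constants $C$. We take $\rho$, $\eta$ and $\Phi$ from Lemma~\ref{lem-def} with $b=b_*$, and we assume, as we may, that $\eta\leq\rho/(16\ell)$.

\subsection{The filtration by the number of collisions}

A set of loops has \emph{type $n$} if one can attach to each of its elements a set $D(x)$ of at most $n$ times with the following property: for every $\delta>0$, $|x|$ has a positive lower bound on $\{\operatorname{dist}(t,D(x))\geq\delta\}$, independent of $x$.

A \emph{family} is a sequence $S=(S_k)$ of compact sets $S_k\subset\Lambda_k$, possibly empty. For $b\leq b_*$, let $\F^b_\infty$ be the class of families with $\sup_k\max_{S_k}A<b$. Let $\F_n^b$ be the subclass for which $\bigcup_kS_k$ has type $n$. These classes are stable under finite unions and under passing to subfamilies. Families of type $0$ are eventually empty.

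We use \v Cech homology with coefficients in $\Z_2$. On compact metric pairs it is exact, and $H_*(Y,Y')$ is the Borel--Moore homology $H_*(Y\setminus Y')$. The latter is dual to cohomology with compact supports; see \cite{Br}.

Fix a free ultrafilter on $\mathbb N$, to which the words ``almost all $k$'' will refer. For classes $\F'\subset\F$, let $\HH(\F,\F')$ be the direct limit, over the pairs $S'\subset S$ with $S\in\F$ and $S'\in\F'$, of the ultraproducts of the spaces $H_*(S_k,S'_k)$. Concretely, an element is a sequence of homology classes. It is zero if, in some larger pair of families, these classes vanish for almost all $k$. Exactness, excision and homotopy invariance pass to these groups.

For $a<b\leq b_*$ we put
\[
\W_n=\HH(\F_n^b,\F_n^a),\qquad\mathcal Q_n=\HH(\F_n^b,\F_n^a\vee\F_{n-1}^b),
\]
where $\vee$ denotes the class of unions. By excision, there is a long exact sequence
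\begin{equation}\label{eq-les}
\cdots\to\W_{n-1}\to\W_n\to\mathcal Q_n\to\W_{n-1}\to\cdots .
\end{equation}

\begin{proposition}\label{prop-key}
If $b-a\leq\eta$, then $\W_n\to\W_\infty$ is injective for every $n$. In particular, $\mathcal Q_n\cong\W_n/\W_{n-1}$.
\end{proposition}

The proof occupies the rest of this section.

\subsection{A normal form near the collisions}

We call $x\in\Lambda_k^{b_*}$ \emph{good} if $\Delta_\ell(x)\geq2\rho$. The set $\{r<\rho\}$ then splits into \emph{clusters} of diameter at most $\ell$, at mutual distance at least $20\ell$. Let $t_*$ be the barycentre of a cluster for the weight $\rho-r$. By goodness and \eqref{eq-sqrt},
\begin{equation}\label{eq-cluster}
r\geq\rho\quad\text{for }\ell\leq|t-t_*|\leq19\ell,\qquad r\leq C\ell\leq1\quad\text{for }|t-t_*|\leq6\ell .
\end{equation}
We set $I=[t_*-2\ell,t_*+2\ell]$ and call $N(I)$ the depth of the cluster. A cluster persists, with continuous $t_*$, under small changes of $x$ among good loops. Newly born clusters have depth at most $C'$.

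Let $J=[t_-,t_+]$, $r_\pm>0$ and $\nu\in[0,1)$. A \emph{bridge} with these data is a path $re^{i\theta}$ on $J$ with
\begin{equation}\label{eq-bridge}
\dot\theta=\frac1r,\qquad\sqrt{r(t)}=q(t)\Bigl(1-\nu+\nu\,\frac{|2t-t_--t_+|}{|J|}\Bigr),
\end{equation}
where $q$ is affine and $q(t_\pm)=\sqrt{r_\pm}$. Its angle equals its depth, and it increases strictly to infinity as $\nu\to1$. Moreover, $r\leq\max r_\pm$ and $E\leq C\max r_\pm/|J|$.

\begin{lemma}\label{lem-normal}
For every $\delta>0$ there is a homotopy $\Psi_s$, $s\in[0,3]$, with $\Psi_0=\mathrm{id}$, that maps the good loops of each $\Lambda_k^{b_*}$ into $\Lambda_k$, changes them only on the intervals $I$, and has the following properties.
\begin{itemize}
\item[$(i)$] $A(\Psi_sx)\leq A(x)+\delta$.
\item[$(ii)$] If a set $Y$ of good loops has type $n$, so does $\bigcup_s\Psi_s(Y)$.
\item[$(iii)$] There is $N_0$ such that, for each cluster of depth at least $N_0$, the loop $\Psi_3x$ is a bridge on an interval $J\subset I$ that depends continuously on $x$. The angle of this bridge is large if and only if the depth of the cluster is large. All bridges with the same $J$ and $r_\pm$ satisfy $E+|A|<\delta/2$.
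\item[$(iv)$] The lengths $|J|$, and the values of $|\Psi_3x|$ outside the intervals $J$, have positive lower bounds independent of $x$ and $k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W$ be a large parameter. The symbol $o(1)$ refers to $W\to\infty$ and is uniform in $x$, $k$ and $s$. We treat one cluster, of depth $N\geq3W$.

On $I$ we use the Sundman time $u\in[0,N]$, given by $\mathrm du=\mathrm dt/r$, and we put $d=\min\{u,N-u\}$. A path is described by $(r(u),\theta(u))$, and the time is recovered from $\mathrm dt=r\dd u$. The radial velocity is $y=r_u/r$. The action is
\begin{equation}\label{eq-sundman}
\int_0^N\Bigl(\frac{y^2+(\theta_u-1)^2}2+rG(r,\sigma)+rU\Bigr)\dd u,\qquad\sigma=\frac{y^2+\theta_u^2-1}2 .
\end{equation}
Since $y=(\log r)_u$ is bounded in $L^2(\mathrm du)$, the radius is bounded below wherever $d$ is bounded.

\smallskip\noindent
\textit{Step 1: flattening.} For $s\in[0,1]$, we keep $\theta(u)$ and replace $r$ by $\tilde r=\lambda r+\kappa g$, where
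\[
\lambda=\frac1{1+\mu r},\qquad\mu=\frac{s\min\{d,W\}^3}{W},\qquad g=\frac{Wd}{(W+d)^3}.
\]
The constant $\kappa$ is chosen to preserve the duration: $\kappa\int g\dd u=\tau$, with $\tau=\int_I(1-\lambda)\dd t$. Since $1/4\leq\int g\dd u\leq1$, we have $\tau\leq\kappa\leq4\tau$.

The new radial velocity is $y_1+y_2$, with
\[
y_1=\frac{\lambda r}{\tilde r}\,\lambda y,\qquad|y_2|\leq\frac{|\mu_u|}{1+\mu}+\frac{\kappa|g_u|}{\tilde r}.
\]
The square of the first summand has integral $O(W^{-1/3})$. The second summand is at most $2/d$, and it tends to zero uniformly where $d$ is bounded. Hence $y_2=o(1)$ in $L^2(\mathrm du)$.

We estimate \eqref{eq-sundman}, without the term $rU$, by making four successive changes and using \eqref{eq-G}.
\begin{itemize}
\item Replacing $r$ by $\lambda r$ costs at most $C\int(1-\lambda)r^2\dd u$.
\item Replacing $y$ by $y_1$ gains at least $C^{-1}\int(1-\lambda)y^2\dd u$. Indeed $|y_1|\leq\lambda|y|$, and the derivative of the integrand with respect to $y^2/2$ is $1+hr\geq1/(K+1)$.
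\item Adding $\kappa g$ to the radius costs $o(1)$, because $g=o(1)$ in $L^2(\mathrm du)$ and in $L^\infty$.
\item Adding $y_2$ to the velocity costs $o(1)$.
\end{itemize}

The term $rU$ changes by at most $C\int_I\bigl((1-\lambda)r+\lambda r|\tilde t-t|\bigr)\dd t+o(1)$, where $\tilde t$ is the new time. To bound $\tilde t-t$, we integrate $\tilde r-r$ from the nearer end of $[0,N]$. We use that $1-\lambda=\mu\lambda r$, that $\mu$ increases with $d$, and that $\kappa\int_0^dg\leq2\tau\min\{1,d/W\}^{3/2}$. This gives $|\tilde t-t|\leq3\sqrt\mu\int_I\sqrt\mu\,\lambda r\dd t$, whence
\[
\int_I\lambda r|\tilde t-t|\dd t\leq3\Bigl(\int_I\sqrt\mu\,\lambda r\dd t\Bigr)^2\leq12\ell\int_I(1-\lambda)r\dd t .
\]
Altogether, the action increases by at most
\begin{equation}\label{eq-net}
-\frac{\mathcal G}C+C\int_I(1-\lambda)r\dd t+o(1),\qquad\text{where }\mathcal G=\int_I(1-\lambda)\frac{\dot r^2}r\dd t .
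\end{equation}

As $N\geq3W$, there is a time $t_0$ with $d\geq W$ and $r(t_0)\leq4\ell/W$. Suppose that $r(t)\geq2r(t_0)$. Between $t$ and $t_0$ there is an interval on which $r$ passes from $r(t)$ to $r(t)/2$ while staying between these values. On it $\mu\geq\mu(t)$, so $1-\lambda\geq(1-\lambda(t))/2$. By the Cauchy--Schwarz inequality, we conclude that $(1-\lambda)r\leq32\ell\,\mathcal G+8\ell/W$ on all of $I$. Since $\ell$ is small, \eqref{eq-net} is at most $o(1)$.

\smallskip\noindent
\textit{Step 2: inserting a bridge.} We rename $(r,\theta,t)$ the path obtained for $s=1$, and we let $J=\{d\geq W\}$. The range $1\leq d\leq2$ shows that $\kappa\geq\tau\geq1/(C'W)$. On $J$ we have $\mu=W^2$, so there $\kappa g\leq r\leq W^{-2}+\kappa g$. Denoting by $r_\pm$ the radii at the ends of $J$, we obtain
\[
r\leq C'\kappa/W\ \text{ on }J,\qquad r_\pm\geq\kappa/(8W),\qquad|J|\geq\kappa/C .
\]
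So all bridges with these data have $E=o(1)$. Moreover, by \eqref{eq-G}, $\int_J(|G|+|U|)\dd t=o(1)$ for every path on $J$ with bounded $E$ and $r\leq C'/W$.

There is $N'=N'(W)>3W$ such that, if $N\geq N'$, every number between $N(J)$ and $\Theta(J)$ is the depth of such a bridge. Let $r_b(u)$ be the radius of the one with depth $N(J)$. For $s\in[1,2]$, we interpolate linearly, as functions of $u$, from $r$ to $r_b$ and from $\theta$ to the affine function with the same end values. The duration is preserved. The radial velocity is a pointwise convex combination of those of $r$ and $r_b$, and the angular part of $E$ does not increase. So the cost is $o(1)$.

For $s\in[2,3]$, we move the depth $N''$ of the bridge radius linearly from $N(J)$ to $\Theta(J)$, keeping $\theta$ affine in $u$ with the same end values. The angular part of $E$ is $(\Theta(J)-N'')^2/(2N'')$, which decreases to zero. We end with a bridge of angle $\Theta(J)$.

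\smallskip\noindent
\textit{Step 3: conclusion.} In each cluster we stop this homotopy at the time $\chi(N)$. Here $\chi$ is continuous and non-decreasing, with $\chi=0$ on $[0,3W]$, $\chi(N')=1$, and $\chi=3$ from $N_0=2N'$ on. We fix $W$ large. Then $(i)$, $(iii)$ and $(iv)$ follow from the above and from \eqref{eq-angle}.

It remains to prove $(ii)$. In clusters of bounded depth the radius stays bounded below, so they can be ignored. For $s\leq2$, the time changes $t\mapsto\tilde t$ are equicontinuous. Indeed, their derivatives are bounded where $d$ is bounded, while the integrals of $g$ and $r_b$ over $\{d>d_0\}$ are $O(1/d_0)$, by \eqref{eq-bridge}. We transport $D(x)$ by these time changes.

For $s\leq1$ this suffices, since $\tilde r\geq r/(1+W^2)$. For $s\in[1,2]$ we have $\tilde r\geq(2-s)r$. Where $\tilde r$ is small, either $r$ is small, and we are done, or $2-s$ is small and $d$ is large. In the second case the point is close, in the new time, to the minimum point of $r$ in the cluster, where $d$ is large too. That point is close to the transported set $D(x)$.

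For $s\geq2$, we note that all but $n$ clusters of each $x\in Y$ have uniformly bounded depth. By \eqref{eq-bridge}, we can use the midpoints of the intervals $J$ of the $n$ deepest clusters.
\end{proof}

\subsection{Adding turns and opening collisions}

Fix $n\geq1$ and a number of steps. A point $y$ of the finite-dimensional manifold $\mathcal M$ consists of:
\begin{itemize}
\item an unordered set of $n$ disjoint, non-degenerate closed arcs $J_j\subset\T$, called \emph{gaps};
\item on each complementary arc, a polygonal path in $\mathbb C\setminus\{0\}$ with that number of equal steps.
\end{itemize}
Let $A(y)$ be the total action of these paths. It is a continuous function on $\mathcal M$. The gaps can be labelled only locally, and all our constructions are symmetric in the labels.

Let $\Pi'\subset\Pi$ be compact polyhedra in $\mathcal M$. Let $\tilde\Pi$ be the covering of $\Pi$ formed by the pairs $(y,\Theta)$, where $\Theta_j\in\R$ is a determination of the jump of $\arg y$ across $J_j$. Such a pair has a total winding number. We let $B\subset\tilde\Pi$ be the part lying over $\Pi\setminus\Pi'$, and $B_k$ the part of $B$ with winding number $k$. We write $B(N)$ and $B_k(N)$ for the open subsets where $\Theta_j>N$ for all $j$.

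\begin{lemma}\label{lem-noether}
For every $N$ there is $N'\geq N$, independent of $k$, such that each class in $H_*(B_k(N))$ has the same restriction to $B_k(N')$ as some class in $H_*(B_k)$.
\end{lemma}

\begin{proof}
By duality, it suffices to show that a class in $H_c^*(B(N'))$ that vanishes in $H_c^*(B)$ already vanishes in $H_c^*(B(N))$.

Lift a triangulation of $(\Pi,\Pi')$. Let $O_t$ be the union of the open simplices of $B$ on which $\sup\Theta_j>t$ for every $j$. This set is open and contains $B(t)$. We fix $t$ so large that $O_t\subset B(N)$.

Let $u_j$ denote the translation $\Theta_j\mapsto\Theta_j+2\pi$. The finitely supported cochains on the simplices of $O_t$ lying over a given simplex form a free $\Z_2[u_1,\dots,u_n]$-module of rank one. Symmetric polynomials act independently of the labels and commute with the coboundary. They form a Noetherian ring, over which $\Z_2[u_1,\dots,u_n]$ is finite. Hence $H_c^*(O_t)$ is a Noetherian module.

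Put $\upsilon=u_1\cdots u_n$. There is $p$ such that $\upsilon^p$ kills all the $\upsilon$-torsion of $H^*_c(O_t)$. This torsion is the kernel of the map to $H_c^*(B)=H_c^*(O_t)[\upsilon^{-1}]$. The image in $H_c^*(O_t)$ of a class on $O_{t+2\pi p}$ has the form $\upsilon^p\zeta$. If it vanishes in $H_c^*(B)$, then $\zeta$ is torsion, and so $\upsilon^p\zeta=0$. Thus $N'=t+2\pi p$ works.
\end{proof}

Let $t_j$ be the midpoint of $J_j$. We now assume that, on $\Pi$:
\begin{itemize}
\item[$(\Pi_1)$] the intervals $[t_j-4\ell,t_j+4\ell]$ are disjoint and contain the gaps in their interiors; on them $|y|<C\ell$, and $|y(t_j\pm4\ell)|>\rho/2$;
\item[$(\Pi_2)$] every bridge on $J_j$ with the end radii of $y$ satisfies $E+|A|<\delta$.
\end{itemize}
When all the $\Theta_j$ are large, filling the gaps with bridges of angles $\Theta_j$ gives a loop $\iota(y,\Theta)$. We want to continue this construction to small angles.

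We attach a parameter $p\in(-1,\infty)$ to each gap. For $p\leq0$, we use the bridge on $J_j$ with $\nu=-p$. For $p\in[0,1]$, we use the bridge with $\nu=0$ on $J'=[t_j-d,t_j+d]$, with end radii $r_\pm=|y(t_j\pm d)|$. Here $d$ grows linearly from $|J_j|/2$ to $4\ell$.

Since $\ell$ is small, \eqref{eq-G} shows that the action of this last bridge is at most
\[
(1+C\ell)\frac{r_-+r_+}d\leq\frac54\cdot\frac{r_-+r_+}d .
\]
To estimate the part of $y$ that it replaces, extend $q=\sqrt{|y|}$ across $J_j$ by \eqref{eq-bridge} with $\nu=1$, so that $q(t_j)=0$. By $(\Pi_2)$ and Poincar\'e's inequality, the action of $y$ on $J'\setminus J_j$ is at least
\[
\int_{J'}(2\dot q^2-Cq^2)\dd t-\delta\geq\frac32\cdot\frac{r_-+r_+}d-\delta .
\]
So, for every $p\leq1$, filling a gap raises $A(y)$ by at most $\delta$. For $p=1$ it lowers $A(y)$ by at least $\rho/(16\ell)-\delta\geq\eta-\delta$.

Let $g_j(y,p)$ be the angle of the bridge minus the angle of the part of $y$ it replaces. For $p\geq1$, put $g_j(y,p)=g_j(y,1)+1-p$. Define
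\[
Z_k=\{(y,\Theta,p_1,\dots,p_n)\colon(y,\Theta)\in B_k,\ g_j(y,p_j)=\Theta_j\text{ for all }j\}.
\]
Where all $p_j\leq1$, the bridges close up $y$ to a loop $\omega_k(y,\Theta,p)\in\Lambda_k$. If we also allow $y\in\Pi'$, this part of $Z_k$ becomes compact, because the $\Theta_j$ are bounded below and their sum is bounded.

For large $N$, the projection $\pi\colon Z_k\to B_k$ is a homeomorphism over $B_k(N)$, and there $\omega_k=\iota\circ\pi$. It need not be injective elsewhere, as $g_j$ need not be monotone on $[0,1]$.

\begin{lemma}\label{lem-onto}
The map $\pi$ is proper, and $\pi_*\colon H_*(Z_k)\to H_*(B_k)$ is onto.
\end{lemma}

\begin{proof}
Identify $(-1,\infty)$ with $\R$ by a decreasing homeomorphism. The parameters $p$ then range in a vector bundle of rank $n$ over $B_k$. We have $g_j\to+\infty$ as $p_j\to-1$ and $g_j\to-\infty$ as $p_j\to\infty$. So $F=(g_j-\Theta_j)_j$ is a fibre-preserving self-map of the bundle, properly homotopic to the identity, and $Z_k$ is the preimage of the zero section.

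Let $\mathfrak t$ be the Thom class, and let $\zeta^\sharp$ be the lift of $\zeta\in H_*(B_k)$ to the bundle, so that $\zeta^\sharp\cap\mathfrak t=\zeta$. Then $\zeta^\sharp\cap F^*\mathfrak t\in H_*(Z_k)$ projects to $F_*\zeta^\sharp\cap\mathfrak t=\zeta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-key}]
By Lemma~\ref{lem-def}, the homotopy $\Phi$ preserves all our classes of families. If $S\in\F^b_n$, with $n\leq\infty$, the loops of $\Phi_1(S)$ with $\Delta_\ell\leq2\rho$ form a family in $\F_n^a$. By excision, we can therefore represent homology classes, and the relations between them, on families of good loops.

We then apply Lemma~\ref{lem-normal}, with $\delta$ much smaller than the margins by which the given families lie below $b$ and $a$. Every family becomes one of type $n_0$, where $n_0$ is any integer larger than $T/\ell$. The homotopy preserves the type of each subfamily. Hence $\W_{n_0}\to\W_\infty$ is injective. By \eqref{eq-les}, it remains to show that $\W_n\to\mathcal Q_n$ is onto for every $n\geq1$.

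Represent $\zeta\in\mathcal Q_n$ on $(S,S'\cup S'')$, where $S\in\F_n^b$ consists of good loops, $S'\in\F_n^a$ and $S''\in\F_{n-1}^b$. Since $S$ has type $n$, there is $N_1\geq N_0$ such that none of its loops has $n+1$ clusters of depth at least $N_1$. Let $Y_k\subset S_k$ be the compact set of loops with $n$ such clusters.

For $x\in Y_k$, we keep the $n$ corresponding bridges of $\Psi_3x$. The remaining arcs are bounded away from the origin, uniformly in $k$, and we apply polygonal approximation to them. This deforms $\Psi_3|_{Y_k}$ into $\iota\circ\jmath_k$, where $\jmath_k(x)=(y,\Theta)$ is continuous and $y$ lies in a compact subset of $\mathcal M$ that does not depend on $k$.

Take a fine triangulation of $\mathcal M$. Let $\Pi$ be the union of the closed simplices that meet this compact set. Let $\Pi'$ be the union of those that meet the image of some $Y_k\cap S_k'$. By \eqref{eq-cluster} and Lemma~\ref{lem-normal}, conditions $(\Pi_1)$ and $(\Pi_2)$ hold. By the choice of $\delta$,
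\[
\max_\Pi A+n\delta<b,\qquad\max_{\Pi'}A+n\delta<a .
\]

For large $N$, the set $\{x\in Y_k\colon\Theta_j>N\text{ for all }j\}$ is open in $S_k$ and does not meet $S_k''$. The images under $\Psi_3$ of the complements of these sets form a family of type $n-1$. By excision and homotopy, it follows that $\zeta=(\iota_*\zeta_k)_k$ in $\mathcal Q_n$, for some classes $\zeta_k\in H_*(B_k(N))$.

By Lemmas~\ref{lem-noether} and~\ref{lem-onto}, there are classes $\zeta_k'\in H_*(Z_k)$ that agree with $\zeta_k$ over $B_k(N')$, with $N'$ independent of $k$. We restrict them to the open set where all $p_j<1$. The loops $\omega_k$ form a family in $\F_n^b$. Those with $y\in\Pi'$ or with some $p_j=1$ form a family in $\F_n^a$, since $b-\eta\leq a$. So the classes $(\omega_k)_*\zeta_k'$ define an element of $\W_n$.

Finally, for both $\iota$ and $\omega_k$, the loops with some $\Theta_j\leq N'$ form a family of type $n-1$. Hence the images in $\mathcal Q_n$ depend only on the restrictions over $B_k(N')$, where the two constructions coincide. Thus the element just found is mapped to $\zeta$.
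\end{proof}

\section{The forced problem}\label{sec-4}

\subsection{Critical point theory for a fixed winding number}\label{sec-morse}

Here $\Lambda_k$ is regarded as an open subset of $H^1$, on which $A$ is of class $\mathcal C^1$. Its sublevels are complete, being bounded away from collisions. The Palais--Smale condition follows from the compactness of $\Lambda_k^b$ in the uniform topology and from \eqref{eq-excess} with $\chi=1$.

By uniform convexity, a critical point has Lipschitz derivative, so it is stationary. By Lemma~\ref{lem-stat}, it solves \eqref{eq-main}, and $A$ coincides with \eqref{eq-action} on it.

The \emph{multiplicity} of an isolated critical point is the sum of the dimensions of its critical groups over $\Z_2$. A non-isolated critical point is given infinite multiplicity. We use the following classical result, in singular homology; see \cite[Chapters~I and~II]{Ch}.

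\begin{theorem}\label{th-morse}
Suppose that only finitely many critical points have action in a neighbourhood of $[a,b]$, and let $H=H_*(\{A<b\},\{A<a\})$. Then the critical points with action in $[a,b]$ have total multiplicity at least $\dim H$. If $\zeta\cap\theta\neq0$ for some $\zeta\in H$ and $\theta\in H^1(\Lambda_k)$, there are at least two of them.
\end{theorem}

A non-degenerate critical point $x_0$ has multiplicity one. Indeed, near $x_0$,
\[
\bigl(A'(x+y)-A'(x)\bigr)[y]\geq\tfrac12\|\dot y\|_2^2-C_{x_0}\|y\|_\infty^2 ,
\]
so $A$ is uniformly convex along high Fourier modes. Minimizing along these modes gives a function of finitely many variables with the same critical groups. Near the graph of $(x_0,\dot x_0)$, the Lagrangian $L$ is of class $\mathcal C^2$ and its kinetic part is smooth. So the implicit function theorem in $H^2$ shows that the reduced function is $\mathcal C^2$, with a non-degenerate critical point.

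We shall apply Theorem~\ref{th-morse} in the following form:
\begin{equation}\label{eq-transfer}
\parbox{0.82\textwidth}{if $\dim\W_\infty\geq q$, with $q$ finite, then for almost all $k$ the critical points with action in a given neighbourhood of $[a,b]$ have total multiplicity at least $q$.}
\end{equation}
To see this, take $q$ independent elements of $\W_\infty$. They are represented on a pair in $(\F_\infty^{b'},\F_\infty^{a'})$, for some $a'<a$ and $b'<b$ as close to $a$ and $b$ as we wish. For each $k$, polygonal approximation moves them to a compact polyhedral pair. This gives singular classes of $(\{A<b'\},\{A<a'\})$ in the $H^1$-topology.

There are only finitely many linear relations over $\Z_2$. If these classes were dependent for almost all $k$, one and the same relation would hold for almost all $k$ in $(\Lambda_k^{b'},\Lambda_k^{a'})$, and hence in $\W_\infty$. So they are independent, and \eqref{eq-transfer} follows.

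\subsection{The main result: statement and proof}

We keep the units $m=c=\alpha=1$ and the normalization \eqref{eq-action} of the action, with $U(t,0)=0$.

\begin{theorem}\label{th-main}
Let $U\in\mathcal C^2(\R\times\R^2)$ be $T$-periodic in $t$, with $T>2\pi M$ for an integer $M\geq1$. There is $b_*<0$ such that, for all sufficiently large $k$, the $T$-periodic solutions of \eqref{eq-main} with winding number $k$ satisfy the following.
\begin{itemize}
\item[$(i)$] At least $M+1$ of them have action less than $b_*$. Such solutions have total multiplicity at least $4M$, and their actions take at least $M$ values.
\item[$(ii)$] If $T<2\pi(M+1)$, at least two of them have action in $[-\beta_k,\beta_k]$, where $\beta_k\to0$. Such solutions have total multiplicity at least $2$.
\end{itemize}
\end{theorem}

Theorem~\ref{th-intro} follows by adding the two counts.

\begin{proof}
Suppose that $(i)$ fails for infinitely many $k$. We choose the ultrafilter of Section~\ref{sec-3} so that it contains the set of these integers. It then suffices to prove $(i)$ for almost all $k$.

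\smallskip\noindent
\textit{Step 1: the min-max classes.} Let $\mathcal P_n$ be the compact convex set of non-negative polynomials in $1+V_n$. A family has type $n\geq1$ if and only if there is a continuous increasing function $\psi$, with $\psi(0)=0$, such that each of its loops satisfies
\begin{equation}\label{eq-P}
P(t)\leq\psi(|x(t)|)\quad\text{for all }t,\qquad\text{for some }P\in\mathcal P_n .
\end{equation}
Indeed, given $D(x)$, which we may take non-empty, let $P$ be a multiple of $\prod_{t_j\in D(x)}(1-\cos\omega(t-t_j))$. Conversely, by the Fej\'er--Riesz theorem, every $P\in\mathcal P_n$ satisfies $P\geq C^{-1}\prod_{j=1}^n\operatorname{dist}(t,t_j)^2$ for suitable $t_j$.

Given $S\in\F_n^b$ and a subfamily $S'\in\F^b_{n-1}$, choose $\psi$ that works for both. Let $\hat S_k$ be the set of pairs $(x,P)\in S_k\times\mathcal P_n$ that satisfy the inequality in \eqref{eq-P}. Define $\hat S'_k\subset S'_k\times\mathcal P_{n-1}$ in the same way. The projections to $S_k$ and $S_k'$ have convex fibres. By the Vietoris--Begle theorem, $H_*(\hat S_k,\hat S_k')\cong H_*(S_k,S'_k)$.

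For large $k$ we have $P\neq1$ on $\hat S_k$, since $\min|x|\to0$. So the map
\[
(x,P)\mapsto\bigl(x(0)/|x(0)|,\ (P-1)/\|P-1\|\bigr)
\]
induces a homomorphism
\[
\HH(\F_n^b,\F_{n-1}^b)\to\mathcal H_n:=H_*(\mathbb S^1\times\Sigma_n,\mathbb S^1\times\Sigma_{n-1}),\qquad\Sigma_0=\emptyset .
\]
Here we use that the finite set $\mathcal H_n$ is its own ultrapower. The homomorphism does not depend on $\psi$, as one sees by enlarging $\psi$, and it commutes with boundary maps. We denote its image by $\mathcal H_n(b)$.

Since $\mathbb S^1\times(\Sigma_n\setminus\Sigma_{n-1})\cong\mathbb S^1\times\mathbb S^1\times\R^{2n-2}$, we have $\dim\mathcal H_n=4$. The subspace $\mathcal H_n(b)$ increases with $b$ and is zero for $b<\inf A$. Moreover,
\begin{equation}\label{eq-top}
\mathcal H_n(b)=\mathcal H_n\quad\text{as soon as $\mathcal H_n(b)$ contains the class of }\mathbb S^1\times\Sigma_n .
\end{equation}
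Indeed, we can enlarge $S'$ so that $\hat S_k'$ is the full preimage of $\mathbb S^1\times\Sigma_{n-1}$. The image of $H_*(\hat S_k\setminus\hat S_k')$ is then a module over $H^*(\mathbb S^1\times\mathbb S^1)$, and the top class generates $\mathcal H_n$.

Let $n\leq M$. The loops of Lemma~\ref{lem-test} with $p\in R\,\Sigma_n$ satisfy \eqref{eq-P} with $P$ proportional to $|x|$ and $\psi$ linear. For this choice of $P$, the map above sends the loop with parameters $(\theta_0,p)$ to $(\theta_0,p/R)$. Therefore
\[
c_n:=\inf\{b\colon\mathcal H_n(b)=\mathcal H_n\}\leq2b_*,\qquad n=1,\dots,M .
\]

\smallskip\noindent
\textit{Step 2: the total multiplicity.} Let $a<b\leq b_*$ with $b-a\leq\eta$. By excision, the sequence
\[
\HH(\F_n^a,\F_{n-1}^a)\to\HH(\F_n^b,\F_{n-1}^b)\to\mathcal Q_n
\]
is exact. Together with Proposition~\ref{prop-key}, this gives
\begin{equation}\label{eq-rank}
\dim\W_\infty\geq\sum_{n=1}^M\dim\mathcal Q_n\geq\sum_{n=1}^M\dim\bigl(\mathcal H_n(b)/\mathcal H_n(a)\bigr).
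\end{equation}
The function $b\mapsto\sum_n\dim\mathcal H_n(b)$ increases from $0$ to $4M$. It does so through finitely many jumps, which include the points $c_n$. We surround the jumps by small disjoint intervals and apply \eqref{eq-transfer} and \eqref{eq-rank} to each of them. For almost all $k$, we obtain total multiplicity at least $4M$ below $b_*$, and a solution with action in any prescribed neighbourhood of each $c_n$.

\smallskip\noindent
\textit{Step 3: the levels are distinct.} Let $2\leq n\leq M$, and take $a<c_n<b\leq b_*$ with $b-a\leq\eta$. The cycle $\mathbb S^1\times\Sigma_{n-1}$ bounds in $\mathbb S^1\times\Sigma_n$. So it is the boundary of a class in $\mathcal H_n$, which is the image of some $\zeta\in\HH(\F_n^b,\F_{n-1}^b)$.

The absolute class $\partial\zeta\in\HH(\F_{n-1}^b)$ vanishes in $\HH(\F_n^b)$, and hence in $\W_n$. By Proposition~\ref{prop-key}, it vanishes in $\W_{n-1}$, so it comes from $\HH(\F_{n-1}^a)$. By \eqref{eq-top}, $\mathcal H_{n-1}(a)=\mathcal H_{n-1}$. Thus $c_{n-1}\leq a<c_n$, and Step~2 provides $M$ different action values.

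Now let $b\in(c_1,b_*)$ be close to $c_1$. Since $\mathcal H_1(b)=\mathcal H_1$, polygonal approximation shows that, for almost all $k$, the map $x\mapsto x(0)/|x(0)|$ is non-zero on $H_1(\{A<b\})$. Theorem~\ref{th-morse}, with $a<\inf A$, then gives two solutions with action below any fixed number larger than $b$. Together with the solutions near $c_2,\dots,c_M$, this makes $M+1$ solutions and proves $(i)$.

\smallskip\noindent
\textit{Step 4: the level zero.} Assume $T<2\pi(M+1)$. Let $\beta>0$ be small and $k$ large. We work in the $H^1$-topology and put
\[
Y=\{A<\beta\},\qquad Y_0=\{x\in Y\colon f(x)=0,\ \|x\|_\infty\leq\rho_0\}.
\]
By Lemma~\ref{lem-link}, the relatively closed set $Y_0$ lies in $\{\|x\|_\infty<\rho_0\}$ and does not meet $\{A<-\beta\}$. By excision, $f$ pulls back the generator of $H^{2M}(V_M,V_M\setminus\{0\})$ to a class of $(Y,Y\setminus Y_0)$. This restricts to a class $\mathfrak f$ of $(Y,\{A<-\beta\})$.

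The loops of Lemma~\ref{lem-test} define a class $\zeta\in H_{2M+1}(Y,\{A<-\beta\})$. For $p\neq0$, writing $r=p+\bar r$, we have
\[
\langle f(x),p\rangle=T-\bar r\int_0^T\frac{\mathrm dt}r<0
\]
by Jensen's inequality. So $p\mapsto f(x)$ has odd degree. Let $\theta\in H^1(\Lambda_k)$ be the class of $x(0)/|x(0)|$. Then $\langle\mathfrak f,\zeta\cap\theta\rangle\neq0$. Hence $\zeta$ and $\zeta\cap\theta$ are non-zero classes of different degrees. Since $\beta$ is arbitrary, $(ii)$ follows from Theorem~\ref{th-morse}.
\end{proof}

\begin{remark}[Shape of the solutions]
The solutions in $(i)$ are far from circular. Since $A\geq-C\|x\|_\infty$, their largest distance from the origin is at least $|b_*|/C$. Their smallest distance is at most $T/(2\pi k)$.
\end{remark}

\begin{remark}[Subharmonics and autonomous potentials]
Theorem~\ref{th-main} can be applied with $jT$ in place of $T$. So, for every $T>0$ and every integer $j\geq1$, the $jT$-periodic solutions with a given large winding number have at least $jT/T^*-1$ different actions. Solutions with different actions are not related by the time translations that preserve the equation. For the same reason, when $U$ does not depend on $t$, Theorem~\ref{th-intro} gives $M+1$ orbits that are distinct up to time translations.
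\end{remark}

\begin{remark}[The number of distinct solutions]\label{rem-open}
In view of \cite{BDF,BFP1}, one may expect $3M+2$ distinct solutions for every $U$ and all large $k$, with no non-degeneracy assumption. Our argument does not give this. Classes belonging to different $n$ may appear at the same level. Moreover, the second circle factor in $\mathcal H_n$, which records the collision times, does not extend to the whole loop space. So we cannot rule out that one degenerate solution carries several of the $4M+2$ classes, and we leave the question open.
\end{remark}

\end{document}
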